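\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem{xmpl}{Example}
\newtheorem{cnstr}{Construction}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{\textbf{The Exact Length of Optimal-Bandwidth MDS Codes\\ with Many Parities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An MDS array code with $r$ parities has optimal repair bandwidth if each systematic node can be rebuilt from a $1/r$ fraction of every other node. Wang, Tamo and Bruck constructed such codes with column length $l=r^m$ and $(r+1)m$ systematic nodes, and asked whether longer codes exist. We prove that their construction is exactly optimal for every $m$, once $r$ is large enough in terms of $m$. Over any field, a linear code with constant repairing subspaces has at most $(r+1)m$ systematic nodes, and arbitrary linear repair allows at most one more. The bound remains valid for $l\le cr^m$, for any fixed $c<2$. It fails for large $c$: we construct codes with $(r+1)m+s$ systematic nodes and $l\le16(s+1)r^m$.
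\end{abstract}

\section{Introduction}

A $(k+r,k,l)$ MDS array code stores $k$ columns of information and $r$ columns of parity, each of length $l$, so that any $k$ columns determine the rest. In a storage system each column is a node. To rebuild one erased node, at least a $1/r$ fraction of the surviving data must be transmitted \cite{Dimakis}. A code that meets this bound for every systematic node is said to have \emph{optimal bandwidth}. Short columns are desirable, and so the basic problem is to find the largest \emph{code length} $k$ for given $l$ and $r$. Throughout the paper, codes and repair schemes are linear.

Wang, Tamo and Bruck \cite{WTB} achieved $k=(r+1)\log_rl$ when $l$ is a power of $r$, and left open whether this is the maximum. Their codes have \emph{constant repairing subspaces}: all helpers apply the same linear map during a given repair. This restriction costs at most one node \cite{TWB}. Under it, the first upper bound was $k\le l\binom{l}{l/r}$ \cite{TWB}. It was improved to $O(r\log^2l)$ by Goparaju, Tamo and Calderbank \cite{GTC}, and to $k\le\frac{2r^2}{r-1}\ln l$ by Alrabiah and Guruswami \cite{AG}, who conjectured that $k\le(r+1)\log_rl+O(1)$. Their bound exceeds the construction by a factor of about $2\ln r$. Tight bounds are known for $l=r$ (see \cite{Shah}), for diagonal encoding matrices \cite{TWB}, and for codes with optimal access \cite{TWB,BVK}. Codes that also repair the parity nodes are known with $l=r^{\lceil(k+r)/(r+1)\rceil}$ \cite{LWHY}, and, for small $m$, with $k=mr+1$ and $l=\binom{mr}{m}$ \cite{DW,Sym}.

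This paper has two results.
\begin{enumerate}
\item For every $m$ and all sufficiently large $r$, the maximum length of an optimal-bandwidth code with constant repairing subspaces and $l=r^m$ is exactly $(r+1)m$. Allowing $l\le cr^m$ for a fixed $c<2$ does not add a single node (Theorem~\ref{thm:main}).
\item To add $s$ nodes, it is not necessary to increase $l$ to $r^{m+1}$. Column length $16(s+1)r^m$ suffices, and this is optimal up to a factor $r^{o(1)}$ (Theorem~\ref{thm:constr}).
\end{enumerate}
The first result confirms the conjecture of \cite{AG} at the column lengths $r^m$ when $m$ is fixed and $r$ grows, so that the rate tends to $m/(m+1)$. We do not settle the conjecture when $r$ is fixed and $m$ grows.

The proof shows that a longer code would have to resemble the code of \cite{WTB}. For a small set $E$ of nodes, we find a large subquotient of the column space on which the encoding matrices of $E$ are diagonal, and on which each coordinate takes part in at most $m$ repairs outside $E$. The latter property accounts for $rm$ nodes, and the diagonal matrices account for only $m$ more.

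Two ideas come from earlier work on this problem. Counting the linear maps that preserve some of the repairing subspaces is the method of \cite{AG}. Our last step is an approximate version of the argument for diagonal matrices in \cite{TWB}.

Section~\ref{sec:set} fixes the model and notation. Section~\ref{sec:count} proves two counting lemmas, and Section~\ref{sec:main} proves the exact bound. Section~\ref{sec:constr} gives the construction, and Section~\ref{sec:end} concludes.

\section{Problem Settings}\label{sec:set}

\subsection{Encoding and repair}

Parity $t\in[r]$ of a code is obtained by applying an invertible encoding matrix to each systematic column $j\in[k]$ and adding the results. Let $A_{t,j}$ be the operator by which this matrix acts on the space $V=\F^l$ of row vectors. We write operators on the left. The repairing subspace $S_j\subseteq V$ is the row space of the matrix that the helpers apply when node $j$ is erased.

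\begin{clm}[{\cite[Sec.~II]{TWB}}; see also \cite{WTB,AG}]\label{clm:sub}
An optimal-bandwidth $(k+r,k,l)$ MDS code with constant repairing subspaces can be normalized to have the \emph{subspace property}: $\dim S_j=l/r$, $A_{1,j}=\id$, and
\begin{align}
A_{t,j}S_i&\subseteq S_i\qquad(i\ne j,\ t\in[r]),\label{eq:inv}\\
V&=A_{1,j}S_j\oplus\dots\oplus A_{r,j}S_j\qquad(j\in[k]).\label{eq:sum}
\end{align}
Every optimal-bandwidth $(k+r,k,l)$ MDS code yields one with constant repairing subspaces, the same $r$ and $l$, and $k-1$ systematic nodes.
\end{clm}

\subsection{Reconstruction}

Conversely, invertible operators with the subspace property define an optimal-bandwidth MDS code after each is multiplied by a suitable nonzero scalar from a large enough field \cite[Sec.~III-C]{WTB}. Hence only the subspace property matters below.

\subsection{Degrees and weights}

A \emph{system} is a finite-dimensional space $X$ with subspaces $X_1,\dots,X_k$. The space $V$ is a system with $V_j=S_j$. A subspace $U\subseteq X$ is a system with $U_j=U\cap X_j$, and a quotient of $X$ is a system with the images of the $X_j$. For $E\subseteq[k]$ put
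\[
\deg X=\sum_{j}\dim X_j,\qquad \deg_{\bar E}X=\sum_{j\notin E}\dim X_j .
\]
Both degrees are additive, that is, $\deg X=\deg U+\deg X/U$. Call $X$ \emph{$\sigma$-dense} if $\deg Q\ge\sigma\dim Q$ for every quotient $Q$ of $X$.

We write $I+j$ and $I-j$ for adding and removing an element of a set. The \emph{weight outside $E$} of a functional $\xi\in X^*$ is the number of $j\notin E$ with $\xi(X_j)\ne0$. Define
\[
R_I(X)=\{\xi\in X^*:\xi(X_j)=0\text{ for all }j\notin I\},\qquad
F_d(E;X)=\sum_{|T|\le d}R_{E\cup T}(X),
\]
and let $\rho_X(I)=\dim R_I(X)$. For $F\subseteq X^*$, let $F^\perp\subseteq X$ be its common kernel. For a space $M$ of maps on $X$, let $M|_U$ be the space of their restrictions to $U$.

\begin{xmpl}
The code of \cite{WTB} lives on $(\F^r)^{\otimes m}$. Each tensor factor contributes $r+1$ repairing subspaces, coming from the $r$ coordinate lines and the all-ones line. Let $E$ consist of the $m$ all-ones nodes. Then every coordinate functional has weight $m$ outside $E$, and the encoding matrices of $E$ are diagonal.
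\end{xmpl}

Part (b) of the next lemma is the usual construction of a step of the Harder--Narasimhan filtration \cite{HN}.

\begin{lem}\label{lem:basic}
Let $X$ be a system.
\begin{enumerate}
\item[(a)] If $F\subseteq X^*$ is spanned by functionals of weight at most $d$ outside $E$, then $\deg_{\bar E}(X/F^\perp)=\sum_{j\notin E}\dim F|_{X_j}\le d\dim F$.
\item[(b)] There is a largest $\sigma$-dense subspace $X^\sigma$ of $X$, and $\deg X/X^\sigma\le\sigma\dim X/X^\sigma$. A linear map $X\to Y$ that sends each $X_j$ into $Y_j$ sends $X^\sigma$ into $Y^\sigma$.
\item[(c)] If $X$ is $\sigma$-dense and $M\subseteq\Hom(X,V)$ is a subspace, then $\sum_j\dim M|_{X_j}\ge\sigma\dim M$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
For (a), choose a basis of $F$ from the given functionals. Each member contributes to at most $d$ terms.

For (b), density is preserved by images under the stated maps and, by additivity, by direct sums. So a sum of $\sigma$-dense subspaces is $\sigma$-dense, and $X^\sigma$ exists. A subspace $U$ maximizing $\deg U-\sigma\dim U$ is $\sigma$-dense, so it lies in $X^\sigma$. Since $\deg X^\sigma/U\ge\sigma\dim X^\sigma/U$, the space $X^\sigma$ is a maximizer too. Comparing it with $X$ gives the inequality.

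For (c), view $M$ as a space of functionals on the $\sigma$-dense system $X^{\oplus l}$. The sum is the degree of $X^{\oplus l}/M^\perp$.
\end{IEEEproof}

\textbf{Notation:} The parameters $m$ and $c$ are fixed, $r\to\infty$, and constants depend only on the fixed parameters. We write $a\lesssim b$ if $a\le e^{C\sqrt{\ln r}}\,b$ for some constant $C$, and $\tilde O(b)$ for a quantity whose absolute value is $\lesssim b$. The factor $e^{C\sqrt{\ln r}}$ is eventually smaller than every fixed positive power of $r$.

A random set of \emph{rate} $p$ contains each $j\in[k]$ independently with probability $p$, and $\Ex_p$ is the expectation over such a set $I$. For real functions $g,g_j$ on subsets of $[k]$, with $\partial g(I)=\sum_{j\notin I}(g(I+j)-g(I))$, we have the standard identities
\begin{equation}\label{eq:russo}
\Ex_p\sum_{j\in I}g_j(I-j)=\frac{p}{1-p}\,\Ex_p\sum_{j\notin I}g_j(I),
\qquad
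\Ex_p\,\partial g=(1-p)\frac{d}{dp}\Ex_pg .
\end{equation}
The second is the Margulis--Russo formula.

\section{Counting Linear Maps}\label{sec:count}

Assume the subspace property. For a system $X$ and $I\subseteq[k]$, let
\[
L_I(X)=\{\phi\in\Hom(X,V):\phi(X_j)\subseteq S_j\text{ for all }j\notin I\}.
\]
A family of subspaces $M_I\subseteq L_I(X)$ is \emph{admissible} if it increases with $I$ and $A_{t,j}M_I\subseteq M_I$ whenever $j\in I$. By \eqref{eq:inv}, the family $L_I(X)$ is admissible. So is $V\otimes R_I(X)$, and so is the restriction of an admissible family to a subspace of $X$.

Let $\tau_j:\Hom(X,V)\to\Hom(X_j,V/S_j)$ be the natural map. If every map in a space $M$ sends $X_j$ into $S_j$, then \eqref{eq:sum} gives
\begin{equation}\label{eq:tau}
\dim\tau_j\Big(\sum_tA_{t,j}M\Big)=(r-1)\dim M|_{X_j}.
\end{equation}

The first lemma bounds the size of an admissible family from above.

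\begin{lem}\label{lem:climb}
Let $X$ be $(d-1+\eta)$-dense, where $d\ge1$ is an integer and $0<\eta\le1$. If $(M_I)$ is admissible and $1/r\le p\le1/2$, then
\[
\Ex_p\dim M_I\le\frac d\eta\,(6p)^d\;\Ex_p\dim\sum_{|T|\le d}M_{I\cup T}.
\]
In particular, $\Ex_p\dim L_I(X)\le\frac d\eta(6p)^d\,l\dim X$ and $\Ex_p\rho_X(I)\le\frac d\eta(6p)^d\dim X$.
\end{lem}
\begin{IEEEproof}
Put $\sigma=d-1+\eta$, $\Phi_i(I)=\sum_{|T|\le i}M_{I\cup T}$ and $\psi_i=\Ex_p\dim\Phi_i(I)$. Choose a basis of $\Phi_i(I)$ in which each member $\phi$ lies in some $M_{I\cup T_\phi}$ with $|T_\phi|\le i$. Since $\tau_j\phi=0$ for $j\notin I\cup T_\phi$,
\begin{equation}\label{eq:sparse}
\sum_{j\notin I}\dim\tau_j\Phi_i(I)\le i\dim\Phi_i(I).
\end{equation}
We bound $\dim\Phi_i(I)|_{X_j}$ in two cases.
\begin{itemize}
\item Case $j\notin I$: Apply \eqref{eq:tau} to the span of the basis members with $j\notin T_\phi$. Their products with the $A_{t,j}$ lie in $\Phi_{i+1}(I)$, so
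\[
\dim\Phi_i(I)|_{X_j}\le|\{\phi:j\in T_\phi\}|+\tfrac1{r-1}\dim\tau_j\Phi_{i+1}(I).
\]
\item Case $j\in I$: The space $\Phi_i(I)$ is invariant under the $A_{t,j}$ and lies in $\Phi_{i+1}(I-j)$. Applying \eqref{eq:tau} to $\Phi_i(I)\cap\ker\tau_j$ gives
\[
\dim\Phi_i(I)|_{X_j}\le\tfrac r{r-1}\dim\tau_j\Phi_i(I)\le2\dim\tau_j\Phi_{i+1}(I-j).
\]
\end{itemize}
Sum over $j$ and take expectations. By Lemma~\ref{lem:basic}(c), \eqref{eq:russo} and \eqref{eq:sparse},
\[
(\sigma-i)\psi_i\le\Big(\frac1{r-1}+\frac{2p}{1-p}\Big)(i+1)\psi_{i+1}\le6p(i+1)\psi_{i+1}.
\]
Combine these inequalities for $i=0,\dots,d-1$ and use $\binom\sigma d\ge\eta/d$.
\end{IEEEproof}

The second lemma is a bound from below. It shows that a random set of only $r^{o(1)}$ nodes already supports new functionals and maps.

\begin{lem}\label{lem:seed}
Suppose $r\le k\le(m+2)r$ and $l\le r^{m+1}$. There is a rate $p_0$, with $1/r\le p_0\lesssim1/r$, such that the following holds. If $U\subseteq V$ and $(M_I)$ is an admissible family on $U$ with the inclusion map in $M_\emptyset$, then
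\[
\Ex_{p_0}\omega(I)\gtrsim\dim U,\qquad\text{where }\ \omega(I)=\min\{l,\ \rho_U(I)\dim M_I\}.
\]
\end{lem}
\begin{IEEEproof}
For a space $M$ of maps into $V$ and a subspace $W\subseteq V$, let $M\bmod W$ be the induced space of maps into $V/W$. Define
\[
G_\lambda(M)=\min_{W\subseteq V}\big(\dim W+\lambda\dim(M\bmod W)\big)\le l .
\]
This is analogous to the subspace formula for noncommutative rank \cite{FR}. We need two inequalities. The first is
\begin{equation}\label{eq:G1}
G_\lambda(M_I)\le\sum_{j\notin I}G_\lambda(M_I|_{U_j})+\omega(I).
\end{equation}
To prove it, let $W_j$ attain the $j$-th minimum and put $W=\sum_{j\notin I}W_j$. The maps in $M_I$ that send $U_j$ into $W_j$ for all $j\notin I$ form a subspace $M'$ of codimension at most $\sum_{j\notin I}\dim(M_I|_{U_j}\bmod W_j)$. Each of them has rank at most $\rho_U(I)$ modulo $W$. Adding the images of a basis of $M'$ to $W$ therefore increases its dimension by at most $\rho_U(I)\dim M_I$. Testing $G_\lambda(M_I)$ on this enlarged subspace gives \eqref{eq:G1}.

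The second inequality holds for every $J$ disjoint from $I$ with $|J|\le\Lambda$:
\begin{equation}\label{eq:G2}
G_{\lambda/\Lambda}(M_{I\cup J})\ge\frac{r-1}{\Lambda}\sum_{j\in J}G_\lambda(M_I|_{U_j}).
\end{equation}
Fix $W$ and add the elements of $J$ to $I$ one at a time. Just before $j$ is added, all maps send $U_j$ into $S_j$. So adding $j$ increases the dimension modulo $W$ by at least
\[
d_j=\dim\Big(\sum_{t\ge2}A_{t,j}M_I|_{U_j}\bmod(W+S_j)\Big).
\]
Let $V^{(t)}=\bigoplus_{s\le t}A_{s,j}S_j$ and $W^{(t)}=\{v\in S_j:A_{t,j}v\in W+V^{(t-1)}\}$. Filtering by the spaces $V^{(t)}$ gives $\sum_{t\ge2}\dim W^{(t)}\le\dim W$ and $d_j\ge\sum_{t\ge2}\dim(M_I|_{U_j}\bmod W^{(t)})$. Hence $\dim W+\lambda d_j\ge(r-1)G_\lambda(M_I|_{U_j})$. Summing over $j\in J$ and dividing by $\Lambda$ proves \eqref{eq:G2}.

Now put
\[
u=\dim U,\quad\gamma=\frac{r-1}k,\quad N=\lceil\sqrt{\ln r}\,\rceil,\quad\Lambda=\lceil\gamma^{-1}(2l^2)^{1/N}\rceil,\quad p_0=\frac{2N\Lambda}k .
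\]
Let $I_i$ be the union of the first $i$ of $N$ independent uniform $\Lambda$-subsets of $[k]$, and let $g_i=\Ex\,G_{u/\Lambda^i}(M_{I_i})$. The inclusion map shows that $g_0\ge u$. Taking $W=0$ shows that $g_N\le ul^2/\Lambda^N\le u\gamma^N/2$. Since $\omega$ is increasing, \eqref{eq:G1} and \eqref{eq:G2} give $g_{i+1}\ge\gamma(g_i-\Ex\,\omega(I_N))$. It follows that $\Ex\,\omega(I_N)\ge u\gamma^N/(2N)\gtrsim u$.

Given its size, which is at most $N\Lambda$, the set $I_N$ is uniform. A set of rate $p_0$ has at least $N\Lambda$ elements with probability at least $1/2$. Thus $\Ex_{p_0}\omega\ge\frac12\Ex\,\omega(I_N)$.
\end{IEEEproof}

\begin{cor}\label{cor:slope}
Suppose $r\le k\le(m+2)r$ and $l\le r^{m+1}$. If a nonzero $U\subseteq V$ has $\deg U\ge(m+\eta)\dim U$ with $0<\eta\le1$, then $\eta\lesssim l/r^{m+1}$.
\end{cor}
\begin{IEEEproof}
We may choose $U$ to maximize $\deg U/\dim U$. Then $U$ is $(m+\eta)$-dense. Lemma~\ref{lem:seed} for $L_I(U)$ and Lemma~\ref{lem:climb} with $d=m+1$ give
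\[
\dim U\lesssim\Ex_{p_0}\omega\le l\,\Ex_{p_0}\rho_U\lesssim\frac{l\dim U}{\eta\,r^{m+1}},
\]
as required.
\end{IEEEproof}

\section{The Longest Optimal-Bandwidth Code}\label{sec:main}

\begin{thm}\label{thm:main}
For every integer $m\ge1$ and every $1\le c<2$ there is an $r_0$ such that the following holds for all $r\ge r_0$, over every field. If the subspace property holds with $l\le cr^m$, then
\[
k\le(r+1)m .
\]
Consequently, the code of \cite{WTB} is a longest optimal-bandwidth MDS code with constant repairing subspaces and $l\le cr^m$. With arbitrary linear repair, $k\le(r+1)m+1$.
\end{thm}

The consequences follow from Claim~\ref{clm:sub}. For the bound, we argue by contradiction. After deleting nodes, assume throughout this section that $k=(r+1)m+1$ and $l\le cr^m$. We first show that functionals of weight $m$ span nearly everything, then that nearly all of them are eigenvectors, and finally we count the nodes.

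By Corollary~\ref{cor:slope} there is a $\delta$ with $0<\delta\lesssim1/r$ such that
\begin{equation}\label{eq:delta}
\deg U\le(m+\delta)\dim U\qquad\text{for all }U\subseteq V.
\end{equation}
Define the \emph{defect} $\Delta(U)=m\dim U-\deg U$. It is additive, $\Delta(V)<0$, and $\Delta(U)\ge-\delta l$ for all $U\subseteq V$. Hence, for every quotient $Q$ of a subspace $U\subseteq V$ and every $E\subseteq[k]$,
\begin{equation}\label{eq:defect}
m\dim Q-\deg_{\bar E}Q\le\Delta(U)+(\delta+|E|/r)\,l .
\end{equation}
From now on let
\[
X=V^{m-3/2},\qquad X'=V^{m-1/2}\subseteq X
\]
be the largest $(m-\frac32)$-dense and $(m-\frac12)$-dense subspaces of $V$. By Lemma~\ref{lem:basic}(b) and \eqref{eq:defect},
\begin{equation}\label{eq:X}
\Delta(X)\le0,\qquad\dim V/X'\le2\delta l,\qquad A_{t,i}X'\subseteq X\quad\text{for all }t,i .
\end{equation}
For the last assertion, note that $X'$ is still $(m-\frac32)$-dense when $X'_i$ is replaced by $0$, and use \eqref{eq:inv}.

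\subsection{Functionals of weight $m$}

In this subsection $L_I$, $R_I$ and $\rho$ refer to $X$, and $n=r^\alpha$ for a fixed $0<\alpha\le1/5$. The space $L_I$ contains
\[
P_I=V\otimes R_I+\sum_{j\notin I}S_j\otimes R_{I+j}.
\]
We show that $P_I$ is almost all of $L_I$. The saving of $n^2$ in the next lemma, as opposed to $n$, is essential for an exact bound.

\begin{lem}\label{lem:rankone}
For some $p\in[n/r,3n/r]$ we have $\Ex_p\dim L_I/P_I\lesssim n^{m-2}l$.
\end{lem}
\begin{IEEEproof}
Put $f(I)=\dim L_I$ and $f^*=\Ex_{3n/r}f$. We have $f(I)\le\dim L_I(X')+\dim L_I(X/X')$. Apply Lemma~\ref{lem:climb} to $X'$ with $d=m$ and to $X/X'$ with $d=m-1$. If $m=1$, use the trivial bound for the second term. With \eqref{eq:X}, this gives
\[
f^*=O\big(l^2(n/r)^m+\delta l^2(n/r)^{m-1}\big)\lesssim n^ml .
\]
Let $e_0=f-l\rho$ and $e_1(I)=\dim L_I/P_I$. The restriction map $L_I\to\bigoplus_{j\notin I}L_I|_{X_j}$ has kernel $V\otimes R_I$. It sends $P_I$ onto $\bigoplus_{j\notin I}S_j\otimes R_{I+j}|_{X_j}$, which has dimension $b(I)=\frac lr\partial\rho(I)$. Thus $e_0=e_1+b$. By \eqref{eq:tau}, $(r-1)\dim L_I|_{X_j}\le f(I+j)-f(I)$. Therefore
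\[
(r-1)e_0\le\partial f=\partial e_0+rb,\qquad\text{and so}\qquad(r-1)e_1\le\partial e_0+e_0 .
\]
By the first inequality and \eqref{eq:russo}, $\int_{n/r}^{3n/r}\Ex_pe_0\,dp\le f^*/(r-1)$. Hence $\Ex_{p_1}e_0\le2f^*/n$ for some $p_1\in[2n/r,3n/r]$. By the second inequality, \eqref{eq:russo} and integration by parts,
\[
(r-1)\int_{n/r}^{p_1}\Ex_pe_1\,dp\le\Ex_{p_1}e_0+2\int_{n/r}^{p_1}\Ex_pe_0\,dp=O(f^*/n).
\]
The interval has length at least $n/r$, so $\Ex_pe_1=O(f^*/n^2)$ at one of its points.
\end{IEEEproof}

\begin{lem}\label{lem:span}
There is a set $E$ with $|E|\lesssim n$ and $\dim F_m(E;X)^\perp\lesssim l/n^2$.
\end{lem}
\begin{IEEEproof}
We build $E$ in steps, starting from the empty set. Suppose that $|E|\le\sqrt r$ and that $N=F_m(E;X)^\perp$ has dimension at least $\kappa l/n^2$, where $\kappa$ with $1\le\kappa\lesssim1$ is chosen below. By Lemma~\ref{lem:basic}(a) and \eqref{eq:X}, $\Delta(N)\le|E|l/r$. Let $U=N^{m-1/2}$ and $u=\dim U$. By \eqref{eq:defect}, $\dim N/U=O(l/\sqrt r)$, so $u\ge\frac12\dim N$.

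Consider the admissible family $M_I=L_I|_U$. In Lemma~\ref{lem:seed} we have $\omega^2\le l\rho_U\dim M_I$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:climb} give
\[
u^2\lesssim l\;\Ex_{p_0}\rho_U\;\Ex_{p_0}\dim M_I\lesssim u\,\Ex_{p_0}\dim M_I .
\]
Applying Lemma~\ref{lem:climb} to $(M_I)$ now gives $\Ex_{p_0}\dim\sum_{|T|\le m}M_{I\cup T}\gtrsim r^mu$.

Take $p$ from Lemma~\ref{lem:rankone}. Choose a basis of the last sum from the spaces $M_{I\cup T}$, and add to $I$ an independent set of rate $p/2$. This set contains any given $T$ with probability at least $(p/2)^m$, and the union has rate at most $p$. So $\Ex_p\dim M_I\gtrsim n^mu$. The implied factors so far do not depend on $\kappa$. For a large enough $\kappa\lesssim1$, Lemma~\ref{lem:rankone} therefore gives
\[
\Ex_p\dim P_I|_U\gtrsim n^mu .
\]

Let $g(I)=\dim R_I|_U$. Then $\dim P_I|_U\le lg(I)+\frac lr\sum_jg(I+j)$. An independent set of rate $p$ is nonempty with probability at least $1/2$, and a random element of it is then uniform in $[k]$. Hence $\sum_j\Ex_pg(I+j)\le2k\,\Ex_{2p}g$, and we obtain $\Ex_{2p}g\gtrsim n^mu/l\gtrsim p^mu$. Lemma~\ref{lem:climb}, applied to $V\otimes R_I|_U$, yields
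\[
\Ex_{2p}\dim F_m(I;X)|_U\gtrsim u .
\]
This dimension never exceeds $u$, and $\Ex_{2p}|I|=O(n)$. By Markov's inequality, some $I$ with $|I|\lesssim n$ has $\dim F_m(I;X)|_U\gtrsim u$.

Replacing $E$ by $E\cup I$ thus removes a fraction $\gtrsim1$ of $\dim N$. After $\lesssim1$ steps, $\dim N<\kappa l/n^2$. Throughout, $|E|\lesssim n$, so the assumption $|E|\le\sqrt r$ remains valid.
\end{IEEEproof}

\subsection{Common eigenvectors}

Fix the parameters
\[
n=r^{1/(10(m+2))},\qquad\eta=n^{-2},\qquad q=n^{-4},\qquad\theta=q^{m+2}=r^{-2/5}.
\]
Applying Lemma~\ref{lem:span} at the scales $n$ and $r^{1/5}$ gives sets $E\subseteq E_1$ with
\begin{equation}\label{eq:E}
|E|\lesssim n,\quad\dim F_m(E;X)^\perp\lesssim l/n^2,\qquad
|E_1|\lesssim r^{1/5},\quad\dim F_m(E_1;X)^\perp\lesssim\theta l .
\end{equation}
Let $Z$ be the largest subspace of $V$ that is $(m-1+\eta)$-dense with respect to $\deg_{\bar E}$. Then $Z\subseteq X$. Apply Lemma~\ref{lem:basic}(b) with the $S_j$, $j\in E$, replaced by $0$. It shows that $Z$ is invariant under all $A_{t,j}$ with $j\in E$ and, together with \eqref{eq:defect}, that
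\begin{equation}\label{eq:Z}
\deg_{\bar E}V/Z\le(m-1+\eta)\dim V/Z,\qquad\dim V/Z\lesssim nl/r .
\end{equation}
Our goal is to diagonalize these operators on almost all of $Z$.

Let $D=X'\cap Z$. Since $\deg V/D\le\deg V/X'+\deg V/Z$, we have
\begin{equation}\label{eq:D}
l-\dim D\lesssim\theta l,\qquad\Delta(D)\le ml-\deg D\lesssim\theta l .
\end{equation}
Choose functionals $\xi_b\in R_{E_1\cup T_b}(X)$, $b\in B$, whose restrictions form a basis of $F_m(E_1;X)|_D$. Here the \emph{label} $T_b$ is an $m$-set disjoint from $E_1$. By \eqref{eq:E} and \eqref{eq:D}, $l-|B|\lesssim\theta l$. Put
\[
B_j=\{b:j\in T_b\},\qquad\Xi_I=\operatorname{span}\{\xi_b|_D:T_b\subseteq I\}.
\]

\begin{lem}\label{lem:local}
There are a set $E_3\supseteq E_1$ with $|E_3|=O(qk)$ and a subspace $K\subseteq D^*$ such that $\dim K\lesssim ql$, $\sum_{i\notin E_3}\dim K|_{D_i}\lesssim ql$, and
\[
R_{E_1\cup T}(D)\subseteq\Xi_T+K\qquad\text{whenever }|T|\in\{m,m+1\}.
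\]
\end{lem}
\begin{IEEEproof}
The $\xi_b$ identify a quotient $Q$ of $D$ with $\F^B$, and $Q_j\subseteq\F^{B_j}$ for $j\notin E_1$. By \eqref{eq:defect} and \eqref{eq:D},
\[
\sum_{j\notin E_1}(|B_j|-\dim Q_j)=m\dim Q-\deg_{\bar E_1}Q\lesssim\theta l .
\]
So for $I\supseteq E_1$, the space $\sum_{j\notin I}D_j$ has dimension at least $|B|-\dim\Xi_I-\tilde O(\theta l)$. It follows that
\begin{equation}\label{eq:codim}
\dim R_I(D)/\Xi_I\lesssim\theta l\qquad\text{for all }I\supseteq E_1 .
\end{equation}

Let $J\supseteq E_1$ and $t\in\{m,m+1\}$. We claim that there are a set $J'\supseteq J$ with $|J'\setminus J|\le3qk$, and a space $K_t$ spanned by $\lesssim ql$ functionals of weight at most $t$ outside $J$, such that
\begin{equation}\label{eq:reduce}
R_{J\cup T}(D)\subseteq\Xi_{J'\cup T}+K_t+\sum_{a\in T}R_{J'\cup(T-a)}(D)\qquad\text{whenever }|T|=t .
\end{equation}
List in any order the pairs $(\zeta,T)$, where $|T|=t$ and $\zeta$ runs over a basis of $R_{J\cup T}(D)$. Call a pair \emph{essential in} $I\supseteq T$ if $\zeta$ is not spanned by $\Xi_{J\cup I}$ together with the functionals of the earlier pairs $(\zeta',T')$ that have $T'\subseteq I$. By \eqref{eq:codim}, the number of pairs essential in any $I$ is $\lesssim\theta l$. For a random $I$ of rate $q$, this gives
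\[
\sum_{(\zeta,T)}\Pr\big[(\zeta,T)\text{ is essential in }I\cup T\big]\lesssim\theta l/q^t\le ql .
\]
By Markov's inequality we can fix $I$ with $|I|\le3qk$ so that only $\lesssim ql$ pairs $(\zeta,T)$ are essential in $I\cup T$. Let their functionals span $K_t$, and put $J'=J\cup I$. A $t$-set $T'\subseteq I\cup T$ other than $T$ misses some $a\in T$. So \eqref{eq:reduce} follows by induction along the list.

Apply the claim with $(J,t)=(E_1,m+1)$ to obtain $J'=E_2$, and then with $(J,t)=(E_2,m)$ to obtain $J'=E_3$. Put
\[
K=K_{m+1}+K_m+F_{m-1}(E_3;D).
\]
If $T_b$ meets $E_3$, then $\xi_b|_D\in F_{m-1}(E_3;D)$. Hence $\Xi_{E_3\cup T}\subseteq\Xi_T+K$, and the stated inclusion follows. By Lemma~\ref{lem:basic}(a), \eqref{eq:defect} and \eqref{eq:D}, $\dim F_{m-1}(E_3;D)\lesssim ql$. This bounds $\dim K$. Lemma~\ref{lem:basic}(a) with $d=m+1$ gives the remaining estimate.
\end{IEEEproof}

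The next lemma is where the assumption $c<2$ is used.

\begin{lem}\label{lem:distinct}
After discarding $\lesssim ql$ elements of $B$, the labels $T_b$ are distinct.
\end{lem}
\begin{IEEEproof}
For $i\notin E_3$ let $W_i=D_i\cap K^\perp$. By \eqref{eq:D} and Lemma~\ref{lem:local}, $\sum_i\dim W_i\ge ml-\tilde O(ql)$. By \eqref{eq:sum} and \eqref{eq:X}, the spaces $A_{t,i}W_i$, $t\in[r]$, form a direct sum inside $X$. Therefore the map
\begin{equation}\label{eq:map}
W_i^{\oplus r}\to\F^B,\qquad(w_t)_t\mapsto\Big(\sum_t\xi_b(A_{t,i}w_t)\Big)_{b\in B}
\end{equation}
has rank at least $r\dim W_i-(l-|B|)$.

By \eqref{eq:inv} and \eqref{eq:X}, $\xi_b\circ A_{t,i}$ restricts to a member of $R_{E_1\cup(T_b+i)}(D)$. By Lemma~\ref{lem:local}, it agrees on $W_i$ with a combination of those $\xi_{b'}$ for which $i\in T_{b'}\subseteq T_b+i$. So \eqref{eq:map} factors through a matrix with rows $B$ and columns $B_i\times[r]$, whose entry $(b,(b',t))$ is zero unless $T_{b'}\subseteq T_b+i$. A nonzero term in a largest nonzero minor of this matrix gives a partial map $h_i:B\to B_i$. It is defined on at least $r\dim W_i-(l-|B|)$ elements, is at most $r$-to-one, and satisfies $T_{h_i(b)}\subseteq T_b+i$. For $i\in E_3$ let $h_i$ be the empty map.

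For $b'\in B_i$ put $\varepsilon(b',i)=r-|h_i^{-1}(b')|\ge0$. Since $\sum_i|B_i|=m|B|$,
\begin{equation}\label{eq:short}
\sum_i\sum_{b'\in B_i}\varepsilon(b',i)\le rml-r\sum_i\dim W_i+k(l-|B|)\lesssim qrl .
\end{equation}
For $b\in B$ write $T_b=\{i_1<\dots<i_m\}$. Define $\Omega_b^m=\{b\}$ and $\Omega_b^{s-1}=h_{i_s}^{-1}(\Omega_b^s)$. By downward induction, the label of every member of $\Omega_b^s$ contains $i_1,\dots,i_s$. Hence
\[
r^m-|\Omega_b^0|=\sum_{s=1}^mr^{s-1}\sum_{b'\in\Omega_b^s}\varepsilon(b',i_s).
\]
An element $b'\in\Omega_b^s$ and the indices $i_{s+1},\dots,i_m$ determine $b$. So a pair $(b',i)$ appears at level $s$ for at most $k^{m-s}$ choices of $b$. By \eqref{eq:short}, $\sum_b(r^m-|\Omega_b^0|)\lesssim qr^ml$.

Discard every $b$ with $|\Omega_b^0|\le cr^m/2$. Since $c<2$, there are $\lesssim ql$ of them. Each remaining set $\Omega_b^0$ contains more than half of $B$. If two remaining elements had the same label, their sets $\Omega^0$ would be different fibers of the same partial map $h_{i_m}\circ\dots\circ h_{i_1}$. They would then be disjoint, which is impossible.
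\end{IEEEproof}

\begin{lem}\label{lem:diag}
There is a subspace $N\subseteq Z$ with $\dim N\lesssim l/n^2$ and $\deg_{\bar E}Z/N\le m\dim Z/N$, such that the operators $A_{t,j}$, $t\in[r]$, $j\in E$, preserve $N$ and are simultaneously diagonalizable on $Z/N$.
\end{lem}
\begin{IEEEproof}
Let $K'\subseteq Z^*$ consist of the functionals whose restriction to $D$ is spanned by $K$ and the discarded $\xi_b|_D$. Then $\dim K'\lesssim ql$. By Lemmas~\ref{lem:local} and~\ref{lem:distinct}, for every $m$-set $T$ the space $R_{E\cup T}(Z)$ has dimension at most one modulo $K'$. Call $T$ \emph{bad} if $R_{E\cup T}(Z)\cap K'\ne0$, and let $\beta$ be the number of bad sets.

Replace $Z_j$ by $0$ for $j\in E$. The resulting system is $(m-1+\eta)$-dense, and the family $V\otimes(R_{E\cup I}(Z)\cap K')$ is admissible on it. Lemma~\ref{lem:climb} with $p=1/r$ gives
\[
\beta\,r^{-m}(1-1/r)^k\le\frac m\eta\,(6/r)^m\dim K' .
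\]
Thus $\beta\lesssim ql/\eta=l/n^2$. The spaces $R_{E\cup T}(Z)$ with $T$ bad therefore span at most $\dim K'+\beta\lesssim l/n^2$ dimensions. On the other hand, all the spaces $R_{E\cup T}(Z)$ together span a space containing $F_m(E;X)|_Z$, whose codimension is $\lesssim l/n^2$ by \eqref{eq:E}.

Let $N$ be the common kernel of the spaces $R_{E\cup T}(Z)$ with $T$ not bad. Then $\dim N\lesssim l/n^2$, and Lemma~\ref{lem:basic}(a) gives the degree bound. Each of these spaces has dimension at most one. By \eqref{eq:inv}, each is invariant under composition with $A_{t,j}$ for $j\in E$. So $(Z/N)^*$ is spanned by common eigenvectors.
\end{IEEEproof}

\subsection{Counting the nodes}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Relabel the nodes so that $E=\{1,\dots,\nu\}$, where $\nu\lesssim n$. By \eqref{eq:delta}, \eqref{eq:Z} and Lemma~\ref{lem:diag},
\begin{align*}
(k-\nu)\frac lr=\deg_{\bar E}V&\le(m+\delta)\dim N+m\dim Z/N+(m-1+\eta)\dim V/Z\\
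&=ml-\dim V/Z+o(l/r).
\end{align*}
Let $H_j=S_1+\dots+S_j$ and $Y_j=S_j\cap(Z+H_{j-1})$ for $j\in E$. Adding the $S_j$ to $Z$ one at a time shows that $\dim V/Z\ge\nu l/r-\sum_j\dim Y_j$. Hence
\begin{equation}\label{eq:count}
k\le rm+\frac rl\sum_{j\in E}\dim Y_j+o(1).
\end{equation}

Let $C_j$ be the image of $Z\cap H_j$ in $Z/N$. We have $Y_j\subseteq(Z\cap H_j)+H_{j-1}$, and the $A_{t,j}$ preserve $H_{j-1}$. So \eqref{eq:sum} gives
\begin{equation}\label{eq:Y}
r\dim Y_j=\dim\sum_tA_{t,j}Y_j\le\dim\sum_tA_{t,j}C_j+\dim N+\nu l/r .
\end{equation}
Fix a basis of $Z/N$ consisting of common eigenvectors. For $0\le j\le\nu$, let $\Pi_j$ partition this basis according to the eigenvalues of all $A_{t,i}$ with $j<i\le\nu$. The space $C_j$ is invariant under these operators. Thus $C_j=\bigoplus_{\Gamma\in\Pi_j}C_{j,\Gamma}$, where $C_{j,\Gamma}$ lies in the span of $\Gamma$. The partition $\Pi_{j-1}$ refines $\Pi_j$, and each $A_{t,j}$ is scalar on each class of $\Pi_{j-1}$. Therefore
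\[
\dim\sum_tA_{t,j}C_j\le\sum_{\Gamma\in\Pi_j}\ \sum_{\Gamma'\in\Pi_{j-1},\ \Gamma'\subseteq\Gamma}\min\{|\Gamma'|,\ \dim C_{j,\Gamma}\}.
\]
Call $\Gamma'$ \emph{small} if $|\Gamma'|\le|\Gamma|\,n^3/r$, and let $a_j$ be the total size of the small classes in $\Pi_{j-1}$. Each $\Gamma$ contains at most $r/n^3$ classes that are not small. These contribute at most $(r/n^3)\dim C_j\le\nu l/n^3$ in total. By \eqref{eq:Y},
\[
r\dim Y_j\le a_j+\tilde O(l/n^2).
\]
Since $(r/n^3)^{m+1}\ge r^{m+7/10}>l$, a basis vector lies in a small class for at most $m$ values of $j$. So $\sum_ja_j\le ml$, and $r\sum_j\dim Y_j\le ml+\tilde O(l/n)$. Now \eqref{eq:count} gives $k\le rm+m+o(1)$. For large $r$ this contradicts $k=(r+1)m+1$.
\end{IEEEproof}

\section{Codes of Intermediate Length}\label{sec:constr}

We now show that Theorem~\ref{thm:main} fails when $c$ is a large constant. We start with $m=1$.

\begin{cnstr}\label{cnstr}
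Let $1\le a\le r/16$ and $k=r+a$. Choose disjoint \emph{groups} $G_1,\dots,G_{4a},G'_1,\dots,G'_{4a}\subseteq[k]$, each of size $g=\lfloor k/(8a)\rfloor$. Call the $16a^2$ sets $G_x\cup G'_y$ \emph{blocks}. Give each node $j$ exactly $16a$ generators: one generator $v_{j,C}$ for each block $C\ni j$, and the rest, at least $12a$ in number, called \emph{free}. Let $V$ be the space with these generators and the relations
\[
\sum_{j\in C}v_{j,C}=0\qquad\text{for every block }C .
\]
Let $S_j$ be spanned by the generators of node $j$.
\end{cnstr}

Here $\dim S_j=16a$ and $l=16ak-16a^2=16ar$.

\begin{thm}\label{thm:constr}
For all $r\ge2$, $m\ge1$ and $1\le s\le r$, over a large enough finite field there is an optimal-bandwidth MDS code with constant repairing subspaces and
\[
k=(r+1)m+s,\qquad l\le16(s+1)r^m .
\]
For fixed $m$, every optimal-bandwidth code of this length has $l\gtrsim sr^m$.
\end{thm}
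\begin{IEEEproof}
We first find encoding operators for Construction~\ref{cnstr}. Fix a node $j$. Omitting one generator $v_{i,C}$ from each block leaves a basis of $V$ that contains all free generators. Since $k/(8a)\ge2$, we have $12ag\ge k\ge r$, so the nodes of each group own at least $r$ free generators.

To each $v_{j,C}$ assign $r$ free generators from the group in $C$ that does not contain $j$. Different blocks through $j$ use different groups. Distribute the remaining basis vectors among the free generators of $j$, giving $r$ to each.

Let $A_{t,j}$ send each generator of $j$ to the $t$-th vector assigned to it. If $v_{j,C}$ is sent to a free generator $w$ of a node $i\in C$, send $v_{i,C}$ to $-w$. Send all other generators to $0$. This respects the relations and satisfies \eqref{eq:inv} and \eqref{eq:sum}. For all but finitely many scalars $z$, the operators $A_{t,j}+z\id$ are invertible and still satisfy both conditions. Multiplying them on the left by $(A_{1,j}+z\id)^{-1}$ gives the subspace property.

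If $V$ and $V'$ have the subspace property with $k$ and $k'$ nodes, then $V\otimes V'$ has it with $k+k'$ nodes. The repairing subspaces are $S_j\otimes V'$ and $V\otimes S'_j$, and each operator acts on its own factor. When $16(s+1)\le r$, take Construction~\ref{cnstr} with $a=s+1$ as $V$, and the code of \cite{WTB} with column length $r^{m-1}$ as $V'$. Otherwise, shorten the code of \cite{WTB} with column length $r^{m+1}$. The MDS property follows as in Section~\ref{sec:set}.

For the lower bound we may assume $l\le r^{m+1}$. Claim~\ref{clm:sub} gives the subspace property with at least $rm+s$ nodes. Apply Corollary~\ref{cor:slope} with $U=V$ and $\eta=s/r$.
\end{IEEEproof}

\section{Concluding Remarks}\label{sec:end}

We proved that $(r+1)m$ is the exact maximum length at column length $r^m$, with constant repairing subspaces, for every $m$ and all large $r$. Further nodes cost $r^{m+o(1)}$ rows each.

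The threshold $r_0$ given by the proof is very large and grows with $m$. In particular, the conjecture of \cite{AG} for fixed $r$, including $k\le3\log_2l+O(1)$ for two parities, is not decided here. It also remains to find the least column length that allows $(r+1)m+1$ nodes with constant repairing subspaces. Our results place it between $(2-o(1))r^m$ and $32r^m$. Finally, the bounds apply to codes that repair their parity nodes as well, but we do not know whether they are tight for such codes.

\end{document}
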